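\documentclass{amsart}

\newcommand{\Sln}{\mathrm{Sln}}
\newcommand{\C}{\mathcal C}
\newcommand{\D}{\mathcal D}
\newcommand{\T}{\mathcal T}
\newcommand{\IR}{\mathbb R}
\newcommand{\w}{\omega}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}{Corollary}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\begin{document}

\title{The Suslinian number and the weight of continua: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The {\em Suslinian number} $\Sln(X)$ of a Tychonov space $X$ is the least infinite cardinal $\kappa$ such that $X$ embeds in a continuum whose disjoint families of non-degenerate subcontinua all have size $\le\kappa$. Banakh, Fedorchuk, Nikiel and Tuncali proved that $w(X)\le\Sln(X)^+$, that $w(X)\le\Sln(X)$ unless there is a $\Sln(X)^+$-Suslin tree, and that a compact $X$ is the limit of a well-ordered spectrum of length $\le\Sln(X)^+$ with monotone bonding maps and terms of weight $\le\Sln(X)$. We obtain all three assertions from one recursion, which splits continua until only points remain. The topological tools are compactness, the Urysohn Lemma and boundary bumping. The two inequalities on which the original proof rests, for light maps and for the hereditary Lindel\"of number, are not needed and come out as by-products.
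\end{abstract}

\maketitle

In this note we give a short proof of the principal result of Banakh, Fedorchuk, Nikiel and Tuncali \cite{BFNT}. All spaces are Hausdorff and all maps are continuous. A {\em continuum} is a compact connected space, and a set is {\em non-degenerate} if it has more than one point. A continuum is {\em Suslinian}, in the terminology of Lelek \cite{Lelek}, if every disjoint family of its non-degenerate subcontinua is countable.

A compact connected Suslin line is a Suslinian continuum that is not metrizable. Daniel, Nikiel, Treybig, Tuncali and Tymchatyn \cite{DNTTT} proved that locally connected Suslinian continua have weight at most $\aleph_1$, and are metrizable if there are no Suslin lines. In \cite{BFNT} local connectedness was removed and both results were extended to all cardinals. We shall deal with the following cardinal invariants:
\begin{itemize}
\item the {\em weight} $w(X)$, which is the least size of a base of $X$;
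\item the {\em hereditary Lindel\"of number} $hl(X)$, which is the least $\kappa$ such that each family of open subsets of $X$ has a subfamily of size $\le\kappa$ with the same union;
\item the {\em Suslinian number} $\Sln(K)$ of a continuum $K$, which is the supremum of the sizes of disjoint families of non-degenerate subcontinua of $K$;
\item the {\em Suslinian number} $\Sln(X)$ of a Tychonov space $X$, which is the least value of $\Sln(K)$ over the continua $K$ containing a copy of $X$.
\end{itemize}
As usual, finite values are replaced by $\aleph_0$.

The only earlier proof of the bound $w(X)\le\Sln(X)^+$ known to us is that of \cite{BFNT}. It first establishes the inequality $w(X)\le w(Y)\cdot\Sln(X)$ for light maps $X\to Y$ of compacta, and then the inequality $hl(X)\le\Sln(X)$. These are used to rule out a spectrum of length $\Sln(X)^{++}$. The monotone spectrum is produced afterwards, by means of the monotone-light factorization and a factorization theorem for spectra.

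We avoid these steps by making the fibers connected at the outset. For a tree whose nodes are continua, boundary bumping turns a long chain into a large disjoint family of continua. So the Suslinian number bounds the chains as directly as it bounds the antichains, and the maps which define the tree already form the monotone spectrum.

We use boundary bumping in the following well-known form.

\begin{proposition}\label{bump}
If $U$ is an open subset of a non-degenerate continuum $C$, then each point $x\in U$ lies in a non-degenerate continuum contained in $U$.
\end{proposition}

\begin{proof}
Take a closed neighborhood $N\subset U$ of $x$ with $N\ne C$. Every component of a non-empty proper closed subset of a continuum meets the boundary of that subset \cite[6.1.25]{En}. Since $x$ is an interior point of $N$, its component in $N$ is non-degenerate.
\end{proof}

Let $K$ be a continuum and $C(K)$ be the set of continuous real-valued functions on $K$. A family $F\subset C(K)$ determines the map
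$$p_F:K\to\IR^F,\qquad p_F(x)=(f(x))_{f\in F}.$$
The non-empty point-preimages of $p_F$ will be called {\em $F$-fibers}. If all of them are singletons, then $p_F$ is an embedding and so $w(K)\le|F|\cdot\aleph_0$. Recall that a map with connected point-preimages is called {\em monotone}. Accordingly, we say that the family $F$ is {\em monotone} if all $F$-fibers are connected.

Our first lemma provides many small monotone families. The idea of counting components in it comes from the proof of Theorem~1 of \cite{BFNT}, and for locally connected continua it goes back to Marde\v si\'c \cite{Mar}. We combine it with a standard closing-off argument.

\begin{lemma}\label{mono}
Let $K$ be a continuum and $\kappa\ge\Sln(K)$. Each family $E\subset C(K)$ of size $\le\kappa$ is contained in a monotone family $F\subset C(K)$ of size $\le\kappa$.
\end{lemma}

\begin{proof}
By an {\em $E$-box} we mean a finite intersection of sets $f^{-1}([a,b])$ with $f\in E$ and $a,b$ rational, the empty intersection being $K$. There are at most $\kappa$ such boxes, and each has at most $\kappa$ non-degenerate components. For every $E$-box and every two distinct non-degenerate components of it, add to $E$ a Urysohn function equal to $0$ on one of them and to $1$ on the other. This gives a family $E'\supset E$ of size $\le\kappa$. Let $F=E\cup E'\cup E''\cup\cdots$. Then $|F|\le\kappa$ and, since a box involves only finitely many functions,
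\begin{itemize}
\item[$(*)$] no $F$-fiber meets two distinct non-degenerate components of an $F$-box.
\end{itemize}

Suppose that an $F$-fiber $P$ is disconnected. By normality, $P$ is covered by disjoint open sets $U,V\subset K$ containing points $x\in P\cap U$ and $y\in P\cap V$. The fiber $P$ is the intersection of its closed neighborhoods $f^{-1}([a,b])$, where $f\in F$ and $a,b$ are rationals with $f(P)\subset(a,b)$. By compactness, finitely many of them intersect in an $F$-box $B\subset U\cup V$. The points $x,y$ are interior to $B$, so their components in $B$ are non-degenerate by Proposition~\ref{bump}. These components are distinct, as one lies in $U$ and the other in $V$. This contradicts $(*)$.
\end{proof}

A {\em tree} is a partially ordered set in which the predecessors of each element are well-ordered. A {\em $\kappa^+$-Suslin tree} is a tree of height $\kappa^+$ all of whose chains and antichains have size $\le\kappa$. The {\em Suslin Hypothesis} says that there are no such trees for $\kappa=\aleph_0$.

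We can now prove Theorem~3 of \cite{BFNT}. A tree of fibers is used in the original proof too, and trees of non-degenerate fibers were studied by Hart and Kunen \cite{HK}. We grow ours from the bottom up, in the manner of Kurepa's classical construction of a Suslin tree from a Suslin line.

\begin{theorem}\label{main}
Let $X$ be a Tychonov space and $\kappa=\Sln(X)$. Then $w(X)\le\kappa^+$, and if $w(X)>\kappa$, then there is a $\kappa^+$-Suslin tree.
\end{theorem}

\begin{proof}
Take a continuum $K\supset X$ with $\Sln(K)=\kappa$. For each non-degenerate subcontinuum $C\subset K$ fix a function $f_C\in C(K)$ that is not constant on $C$.

We recursively choose monotone families $F_\alpha\subset C(K)$, $\alpha<\kappa^+$, of size $\le\kappa$, and we write $\T_\alpha$ for the set of non-degenerate $F_\alpha$-fibers. These fibers are disjoint continua, so $|\T_\alpha|\le\kappa$. Let $F_0$ be any monotone family of size $\le\kappa$, for instance the empty one. For $\alpha>0$ use Lemma~\ref{mono} to choose
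$$F_\alpha\supset\bigcup_{\beta<\alpha}\big(F_\beta\cup\{f_C:C\in\T_\beta\}\big).$$

If $\beta<\alpha$, then each $C\in\T_\alpha$ lies in one member $D$ of $\T_\beta$ and misses the others. Moreover $C\ne D$, because $f_D$ is constant on $C$. Hence $\T=\bigcup_{\alpha<\kappa^+}\T_\alpha$, ordered by reverse inclusion, is a tree with levels $\T_\alpha$ in which incomparable elements are disjoint. In particular, its antichains have size $\le\kappa$.

Its chains also have size $\le\kappa$. Otherwise there would be a strictly decreasing sequence $(C_\xi)_{\xi<\kappa^+}$ of non-degenerate subcontinua of $K$. By Proposition~\ref{bump}, each of the pairwise disjoint sets $C_\xi\setminus C_{\xi+1}$ would contain a non-degenerate continuum, contrary to $\Sln(K)=\kappa$.

It follows that the family $\bigcup_{\alpha<\kappa^+}F_\alpha$ separates the points of $K$. Indeed, two distinct points not separated by it would lie in a common member of every level $\T_\alpha$, and these members would form a chain of size $\kappa^+$. Therefore $w(X)\le w(K)\le\kappa^+$.

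If $w(X)>\kappa$, then no single $F_\alpha$ separates the points of $K$. So all the levels $\T_\alpha$, $\alpha<\kappa^+$, are non-empty, and $\T$ is a $\kappa^+$-Suslin tree.
\end{proof}

\begin{corollary}
Every Suslinian continuum has weight $\le\aleph_1$, and it is metrizable if the Suslin Hypothesis holds.
\end{corollary}

The maps $p_{F_\alpha}$ are monotone on $K$, but their restrictions to a closed subspace need not be. A suitable choice of $F_0$ takes care of this. The maximal family used below is a variant of the first step in the proof of Theorem~2 of \cite{BFNT}.

\begin{lemma}\label{sat}
Let $X$ be a closed subset of a continuum $K$. There is a family $E_X\subset C(K)$ of size $\le\Sln(K)$ such that $X$ is a union of $F$-fibers for every monotone family $F\supset E_X$.
\end{lemma}

\begin{proof}
Let $\D$ be a maximal disjoint family of non-degenerate continua contained in $K\setminus X$. For $D\in\D$ choose $g_D\in C(K)$ equal to $0$ on $X$ and to $1$ on $D$, and put $E_X=\{g_D:D\in\D\}$.

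Suppose that $F\supset E_X$ is monotone and that an $F$-fiber $P$ meets both $X$ and $K\setminus X$. By Proposition~\ref{bump}, the set $P\setminus X$ contains a non-degenerate continuum, and by maximality this continuum meets some $D\in\D$. Then $g_D\in F$ takes both values $0$ and $1$ on $P$, which is impossible.
\end{proof}

The same recursion now gives the spectral representation, Theorem~4 of \cite{BFNT}.

\begin{theorem}\label{structure}
Let $X$ be a compact space and $\kappa=\Sln(X)$. Then $X$ is the limit of an inverse spectrum $\{Z_\alpha,\pi_\alpha^\beta,\alpha\le\beta<\kappa^+\}$ in which each $Z_\alpha$ is a compact space of weight $\le\kappa$ and each $\pi_\alpha^\beta:Z_\beta\to Z_\alpha$ is a monotone surjection.
\end{theorem}

\begin{proof}
Carry out the recursion from the proof of Theorem~\ref{main} starting with $F_0\supset E_X$, as Lemma~\ref{mono} allows. Put $p_\alpha=p_{F_\alpha}$ and $Z_\alpha=p_\alpha(X)\subset\IR^{F_\alpha}$, so that $w(Z_\alpha)\le\kappa$. Let $\pi^\beta_\alpha:Z_\beta\to Z_\alpha$ be the coordinate projection. For $z\in Z_\alpha$ the continuum $p_\alpha^{-1}(z)$ lies in $X$ by Lemma~\ref{sat}. Hence $(\pi_\alpha^\beta)^{-1}(z)=p_\beta(p_\alpha^{-1}(z))$, and this set is non-empty and connected.

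The map $x\mapsto(p_\alpha(x))_{\alpha<\kappa^+}$ from $X$ to the limit of the spectrum is injective, because $\bigcup_{\alpha<\kappa^+}F_\alpha$ separates points. It is surjective, because for every thread $(z_\alpha)$ the sets $p_\alpha^{-1}(z_\alpha)$ form a decreasing chain of non-empty compact subsets of $X$. As $X$ is compact, this map is a homeomorphism.
\end{proof}

Under a monotone surjection of compact spaces the preimage of a continuum is a continuum \cite[6.1.29]{En}. So monotone images of Suslinian continua are Suslinian, and the case $\kappa=\aleph_0$ of the above construction yields

\begin{corollary}
Every Suslinian continuum is the limit of a spectrum of length $\aleph_1$ whose terms are metrizable Suslinian continua and whose bonding maps are monotone.
\end{corollary}

This completes the proof of the principal result of \cite{BFNT}. The two lemmas also give Theorems~1 and~2 of that paper, which we have not used. Here a map between compact spaces is {\em light} if its point-preimages contain no non-degenerate connected sets.

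\begin{corollary}
If $h:X\to Y$ is a light map between compact spaces, then $w(X)\le w(Y)\cdot\Sln(X)$. Also, every Tychonov space $X$ satisfies $hl(X)\le\Sln(X)$.
\end{corollary}

\begin{proof}
In both cases take a continuum $K\supset X$ with $\Sln(K)=\Sln(X)$.

For the first assertion let $\kappa=w(Y)\cdot\Sln(X)$, embed $Y$ in $[0,1]^\kappa$, and extend the coordinates of $h$ continuously over $K$. Take a monotone family $F$ of size $\le\kappa$ containing $E_X$ and these extensions. An $F$-fiber meeting $X$ is a connected subset of $X$ on which $h$ is constant, so it is a singleton. Thus $p_F$ embeds $X$ in $\IR^F$.

For the second let $\kappa=\Sln(X)$ and let $U\subset K$ be open. Take a monotone family $F\supset E_{K\setminus U}$ of size $\le\kappa$. Then $U$ is a union of $F$-fibers, and by compactness each of them lies in an $F$-box contained in $U$. So every open subset of $K$ is a union of at most $\kappa$ compact sets, whence $hl(X)\le hl(K)\le\kappa$.
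\end{proof}

\begin{remark}
Theorem~\ref{main} is sharp. As noted in \cite{BFNT}, from a $\kappa^+$-Suslin tree one obtains a linearly ordered continuum of Suslinian number $\kappa$ and weight $\kappa^+$.
\end{remark}

\end{document}
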